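\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\INC}{{\tt INC}}
\newcommand{\CINC}{{\tt CINC}}
\newcommand{\SUM}{{\tt SUM}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Exact-Universal Qudit Circuits With an Optimal Leading Constant\\ in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many controlled-increment (\CINC) gates are needed to build an arbitrary unitary on $n$ qudits of dimension $d$, exactly and with free one-qudit gates. Brennen, Bullock and O'Leary gave ancilla-free circuits with $O(d^{2n})$ such gates for fixed $d$. We prove that the optimal count is $[1+O(\sqrt{(\log d)/d})]\,d^{2n-2}$, uniformly in $n\ge2$. Our circuits use no ancillas, and the matching lower bound allows any number. For all $n$ and $d$ we also give a simpler circuit with $2(d^n-1)(d^{n-1}-1)/(d-1)$ gates. As consequences, state synthesis on $n\ge4$ qudits costs $[2+o(1)]\,d^{n-2}$ \CINC\ gates as $d\to\infty$, and unitary synthesis costs $\Theta(d^{2n-2})$ \SUM\ gates or $\Theta(d^{2n-4})$ arbitrary two-qudit gates, with constants independent of $n$ and $d$.
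\end{abstract}

\section{Introduction}
\label{sec:intro}

The states of $n$ qudits with $d$ levels each lie in $(\mathbb{C}^d)^{\otimes n}$, and their evolutions form the group $U(d^n)$ of dimension $d^{2n}$. Brennen, Bullock and O'Leary \cite{BBO}, building on \cite{BOB}, showed that every such evolution is a product of one-qudit gates and $O(d^{2n})$ copies of the controlled increment \CINC, without ancillas. This is the right order when $d$ is held fixed. However, a one-qudit gate has about $d^2$ parameters, so a parameter count only demands about $d^{2n-2}$ entangling gates. In high dimension the difference is large.

Later work has narrowed the gap. Di and Wei \cite{DW} adapted the quantum Shannon decomposition \cite{SBM} to qudits, using controlled flips of two levels. Jiang, Liu and Wei \cite{JLW} treated qutrits. For prime $d$, Yang et al.\ \cite{Yang} reached $O(d^{2n-1})$ gates, up to a logarithmic factor, in a library based on the \SUM\ gate. The closest results are recent. Jiang and Wei \cite{JW} showed that a singly-controlled one-qudit unitary needs only two \CINC\ gates. They deduced an $O(d^2)$ bound for two qudits, and noted that the minimal cost of a general two-qudit gate is open. Jiang \cite{Jiang} lowered the $n$-qudit counts of \cite{BBO} and proved the lower bound $[d^{2n}-1-n(d^2-1)]/[2d(d-1)]$, which is about $\frac12d^{2n-2}$.

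Let $C(n,d)$ be the least number of \CINC\ gates that suffices for every $n$-qudit unitary, without ancillas. We determine it to leading order as $d$ grows, for all $n$ at once. Throughout, the constants in $O(\cdot)$ and $\Theta(\cdot)$ in our results depend on neither $n$ nor $d$.

\begin{theorem}
\label{thm:main}
For all $n\ge2$ and $d\ge2$,
\begin{equation}
\label{eq:explicit}
\frac{d^{2n}-1-n(d^2-1)}{d^2+d-2}\ \le\ C(n,d)\ \le\ \frac{2(d^n-1)(d^{n-1}-1)}{d-1}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:sharp}
C(n,d)\ =\ \Big[1+O\Big(\sqrt{\tfrac{\log d}{d}}\Big)\Big]\,d^{2n-2}.
\end{equation}
The lower bounds remain valid when ancillas are allowed.
\end{theorem}

The same method applies to the number $G(n,d)$ of arbitrary two-qudit gates, which is the measure used in \cite{BOB}.

\begin{theorem}
\label{thm:two}
For all $n\ge3$ and $d\ge2$ we have $d^{2n-4}\le G(n,d)\le10\,d^{2n-4}$. Moreover, $G(n,d)\le[2+O(d^{-1/2})]\,d^{2n-4}$.
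\end{theorem}

The upper bound in \eqref{eq:explicit} is a careful combination of known ideas, and it is about twice the optimum. The main contribution is to remove this factor of two. A singly-controlled unitary on two qudits has $d^2+2d-2$ parameters, so about $d^2$ of them are needed for a general two-qudit gate. Any method that pays two \CINC\ gates for each must therefore pay about $2d^2$. Yet a single \CINC\ realizes a controlled unitary only when the target operator has equally spaced eigenvalues.

We overcome this in three steps. First, the controlled gates are arranged in grids that have a large gauge freedom. Second, a random gauge makes all their spectra nearly equally spaced, so that each target operator is within rank $O(\log d)$ of one that costs a single \CINC. Third, all the low-rank errors of a grid are collected and corrected together, at a cost proportional to its perimeter.

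We proceed as follows. After fixing notation, \S\ref{sec:demux} and \S\ref{sec:clear} collect circuits for controlled gates and for clearing levels of a control qudit. \S\ref{sec:grid} contains the grid construction. \S\ref{sec:unitary} proves the two theorems and compares gate counts. \S\ref{sec:applics} applies them to state synthesis and to the \SUM\ gate.

\section{Notation and conventions}
\label{sec:notation}

The increment is $\INC\ket{j}=\ket{(j+1)\bmod d}$. One-qudit gates are free, and a two-qudit gate may act on any ordered pair of qudits. We often split a register into one \emph{control} qudit and a \emph{target} of $m$ qudits, of dimension $D=d^m$. For a unit vector $v\in\mathbb{C}^d$ and $B\in U(D)$, the \emph{controlled gate} with \emph{block} $B$ is
\[
\wedge_v(B)\ =\ I+\ket{v}\bra{v}\otimes(B-I_D).
\]
The subscript names the control state, and not the number of controls as it does in \cite{BBO}. We write $\wedge_j$ for $v=\ket{j}$, so that $\CINC=\wedge_{d-1}(\INC)$. For $S\in U(d)$ and $W\in U(D)$,
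\begin{equation}
\label{eq:rules}
\wedge_v(B)\wedge_v(B')=\wedge_v(BB'),\qquad
(S\otimes W)\wedge_v(B)\,(S\otimes W)^\dagger=\wedge_{Sv}(WBW^\dagger).
\end{equation}
Also, $\wedge_v(e^{i\phi}I_D)$ is a one-qudit gate on the control.

Call $Y\in U(D)$ \emph{cyclic} if every $d$th root of unity is an eigenvalue of multiplicity $D/d$, and call $\wedge_v(Y)$ a \emph{cyclic gate}. By \eqref{eq:rules}, a cyclic gate is one \CINC\ conjugated by some $S\otimes W$. The inverse of a cyclic gate is cyclic. In particular, $\CINC^{-1}$ costs one \CINC.

\emph{Level} $j$ is the subspace $\ket{j}\otimes\mathbb{C}^D$. A unitary is \emph{supported on} a set $J$ of levels if it is the identity on every level outside $J$.

\section{Demultiplexing singly-controlled unitaries}
\label{sec:demux}

This section splits a controlled gate into uncontrolled gates on the target and an inexpensive core. The method is that of uniformly controlled rotations and demultiplexing \cite{Mottonen,SBM,DW}. We include the proofs because we need the dependence on $d$.

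For $f:\mathbb{Z}_d^m\to\mathbb{R}$, put $\Delta_f\ket{x}=e^{if(x)}\ket{x}$. Call $f$ \emph{balanced} if its sum over the last argument vanishes identically, and let
\[
\partial f(x)=f(x_1,\dots,x_{m-1},x_m+1)-f(x).
\]
The map $\partial$ sends balanced functions to balanced functions. It is injective on them, and hence bijective. Writing $\INC_m$ for the increment of qudit $m$, we have $\INC_m^\dagger\,\Delta_f\,\INC_m=\Delta_{f+\partial f}$.

\begin{lemma}
\label{lem:diag}
If $f:\mathbb{Z}_d^m\to\mathbb{R}$ is balanced, then $\Delta_f$ costs at most $2(d^{m-1}-1)$ \CINC\ gates. For $m\ge2$ it costs at most $3d^{m-2}-2$ two-qudit gates.
\end{lemma}

\begin{proof}
Let $m\ge2$ and write $x=(j,y)$ with $j\in\mathbb{Z}_d$. Put $s_0=f(0,\cdot)$ and $s_d=0$. For $1\le j\le d-1$, choose a balanced $s_j$ with $\partial s_j=f(j,\cdot)-f(0,\cdot)$. The functions $h_j=s_j-s_{j+1}$ are balanced. With the first qudit as control, apply in order
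\[
\Delta_{h_0},\ \ \wedge_1(\INC_m),\ \ \Delta_{h_1},\ \ \wedge_2(\INC_m),\ \ \dots,\ \ \wedge_{d-1}(\INC_m),\ \ \Delta_{h_{d-1}},
\]
and then undo the $d-1$ controlled increments. The ket $\ket{0,y}$ gains the phase $s_0(y)$. For $j\ge1$, the ket $\ket{j,y}$ gains $s_0(y)+\partial s_j(y)=f(j,y)$. So in either measure the cost satisfies $R_m\le dR_{m-1}+2(d-1)$, that is, $R_m+2\le d(R_{m-1}+2)$. Start from $R_1=0$ for \CINC\ gates and from $R_2=1$ for two-qudit gates.
\end{proof}

\begin{lemma}
\label{lem:demux}
For $B\in U(d^m)$ we can write $\wedge_v(B)=(I\otimes V)\,Q\,(I\otimes V')$, where the core $Q$ costs at most $2(d^m-1)/(d-1)$ \CINC\ gates, or at most $1+3(d^{m-1}-1)/(d-1)$ two-qudit gates.
\end{lemma}

\begin{proof}
By \eqref{eq:rules} we may assume $B=\Delta_f$. Averaging over the arguments from last to first gives $f=\phi+f_1+\dots+f_m$, where $\phi$ is constant and $f_i$ is a balanced function of $x_1,\dots,x_i$. Choose balanced $h_i$ on $\mathbb{Z}_d^i$ with $\partial h_i=f_i$, and put
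\[
Q_i=\wedge_v(\INC_i^\dagger)\,(I\otimes\Delta_{h_i})\wedge_v(\INC_i)=(I\otimes\Delta_{h_i})\wedge_v(\Delta_{f_i}).
\]
All factors on the right commute, for all $i$. Hence $Q=\wedge_v(e^{i\phi}I)\,Q_1\cdots Q_m$ differs from $\wedge_v(\Delta_f)$ by a gate on the target. By Lemma \ref{lem:diag}, $Q_i$ costs at most $2d^{i-1}$ \CINC\ gates. It is one two-qudit gate for $i=1$, and costs at most $3d^{i-2}$ of them for $i\ge2$. Now sum over $i$.
\end{proof}

For $m=1$ this is the two-\CINC\ circuit of \cite{JW,Jiang}.

\section{Clearing levels with controlled gates}
\label{sec:clear}

We next use Givens elimination with $D\times D$ blocks in place of scalars. Related reductions appear in \cite{DG,CY}, and the second form in Lemma \ref{lem:csd} is the block-ZXZ decomposition \cite{DVDB,KA}.

For distinct levels $a,b$, let $\ket{\pm}=(\ket{a}\pm\ket{b})/\sqrt2$. A \emph{symmetric gate} on $\{a,b\}$ is a product $M=\wedge_+(B^+)\wedge_-(B^-)$. For every $L\in U(D)$,
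\begin{equation}
\label{eq:absorb}
\wedge_a(L)\wedge_b(L)\ =\ \wedge_+(L)\wedge_-(L).
\end{equation}
Thus a symmetric gate can absorb a factor common to both levels, on either side. Doing so multiplies both of its blocks by $L$ on that side.

\begin{lemma}
\label{lem:csd}
Every unitary $T$ supported on $\{a,b\}$ has the form
\[
T=\wedge_a(A)\wedge_b(A')\;M\wedge_a(K)\wedge_b(K')
\]
with $M$ symmetric. One may further arrange that $B^+=K=I_D$.
\end{lemma}

\begin{proof}
The cosine-sine decomposition \cite[\S2.7]{HJ} gives this form with the middle factor
\[
\begin{pmatrix}\cos\Theta&i\sin\Theta\\ i\sin\Theta&\cos\Theta\end{pmatrix}=\wedge_+(e^{i\Theta})\wedge_-(e^{-i\Theta})
\]
on the two levels, where $\Theta$ is real and diagonal. For the last claim, use \eqref{eq:absorb} to absorb $K$ into $M$, and then to move the new $B^+$ out to the left.
\end{proof}

\begin{lemma}
\label{lem:gather}
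Let $\mathcal{L}$ be a subspace of dimension at most $D$ in the sum of the levels in $J$, and let $a\in J$. Some product $P$ of $2(|J|-1)$ controlled gates supported on $J$ maps $\mathcal{L}$ into level $a$.
\end{lemma}

\begin{proof}
Take $b\in J\setminus\{a\}$. The projection of $\mathcal{L}$ to levels $a$ and $b$ has dimension at most $D$, so some $T$ supported on $\{a,b\}$ maps it into level $a$. By Lemma \ref{lem:csd}, $T=\wedge_a(A)\wedge_b(A')\wedge_-(B^-)\wedge_b(K')$. The two left factors preserve each level, so the two right factors already clear level $b$. Repeat for each $b$.
\end{proof}

\begin{corollary}
\label{cor:factor}
\begin{itemize}
\item[(i)] A unitary supported on $k$ levels is a product of $k^2$ controlled gates.
\item[(ii)] Every $U\in U(dD)$ is a product of $d^2-1$ controlled gates and one gate $I\otimes V$.
\item[(iii)] A unitary $E$ supported on $k$ levels, with $\rank(E-I)\le D$, is a product of at most $4k$ controlled gates.
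\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{lem:gather} to the image of one of the $k$ levels. The resulting unitary preserves that level, and so also the sum of the others. Continuing, $k(k-1)$ controlled gates reduce it to a product of $k$ gates $\wedge_a(A_a)$. For (ii), take $k=d$ and write this last product as $[\prod_{a\ge1}\wedge_a(A_aA_0^\dagger)](I\otimes A_0)$.

For (iii), let $\mathcal{L}$ be the range of $E-I$. Since $E$ is normal, it is the identity on $\mathcal{L}^\perp$. With $P$ as in Lemma \ref{lem:gather}, $PEP^\dagger$ is the identity on every level but $a$. Hence $E=P^\dagger\wedge_a(B)P$ for some $B$, which uses $4k-3$ controlled gates.
\end{proof}

\section{Qudit control at one \CINC\ per gate}
\label{sec:grid}

In this section $D$ is $d$ or $d^2$. The first case leads to Theorem \ref{thm:main} and the second to Theorem \ref{thm:two}. Put
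\begin{equation}
\label{eq:params}
\mu=D/d,\qquad s=\lceil6\ln d\rceil+2,\qquad r=s+\mu.
\end{equation}

\begin{definition}
Let $a_1,\dots,a_p,b_1,\dots,b_q$ be distinct levels. A $p\times q$ \emph{grid} on them is a product of $pq$ unitaries $T_{ij}$, where $T_{ij}$ is supported on $\{a_i,b_j\}$. The gate $T_{ij}$ is applied before $T_{i+1,j}$ and before $T_{i,j+1}$.
\end{definition}

Gates with no level in common commute, so all orders obeying this rule give the same product. Our goal is the following.

\begin{proposition}
\label{prop:grid}
If $6pqr\le D$, then every $p\times q$ grid is a product of $2pq$ cyclic gates and at most $6(p+q)$ other controlled gates.
\end{proposition}

The proof rests on three lemmas, one in each of the next three subsections.

\subsection{Gauge freedom in a grid}

The first lemma removes all gates between the symmetric gates of a grid. For scalar phases, this idea is due to Bell and Walmsley \cite{BW}, who used it to shorten optical interferometers. We need it for noncommuting blocks, together with the freedom that remains afterwards.

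\begin{lemma}
\label{lem:gauge}
For every $p\times q$ grid $\Gamma$ there are $B_{ij}^\pm\in U(D)$ with the following property. For any $W_1,\dots,W_{p+q}\in U(D)$ we can write
\[
\Gamma=N_{\rm out}\,\Pi\,N_{\rm in}.
\]
Here $N_{\rm in}$ and $N_{\rm out}$ are products of $p+q$ controlled gates each, and $\Pi$ is a grid on the same levels whose gate $(i,j)$ is symmetric with blocks
\begin{equation}
\label{eq:blocks}
W_{i+j}\,B_{ij}^\pm\,W_{i+j-1}^\dagger.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:csd} to every $T_{ij}$, and merge consecutive one-level gates on each level. This leaves a symmetric gate $M_x$ at each vertex $x=(i,j)$ of the $p\times q$ lattice. Each edge $e$ from $x$ to $y=x+(1,0)$ or $y=x+(0,1)$ carries one gate with some block $N_e$, on the level shared by $M_x$ and $M_y$. Finally, each level has one gate before its first symmetric gate and one after its last. These commute to the two ends of the circuit.

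We look for $L_x,R_x\in U(D)$ such that
\begin{equation}
\label{eq:edges}
N_e=R_yL_x\qquad\text{for every edge $e$ from $x$ to $y$.}
\end{equation}
Group the edges by the value $t=i+j$ at their tail. The equations for a given $t$ involve only the $L_x$ on antidiagonal $t$ and the $R_y$ on antidiagonal $t+1$. Hence different groups have no unknown in common. The vertices on these two antidiagonals have distinct values of $i-j$, and each edge changes $i-j$ by one. So the edges in a group form a disjoint union of paths. Choose the unknown at one end of each path freely, and solve \eqref{eq:edges} along the path. The unknowns $R_{(1,1)}$ and $L_{(p,q)}$ occur in no equation and may be taken to be $I_D$.

Having fixed one solution, we get another by replacing
\[
L_x\ \mapsto\ W_tL_x,\qquad R_x\ \mapsto\ R_xW_{t-1}^\dagger\qquad\text{for $x$ on antidiagonal $t$.}
\]
Use \eqref{eq:absorb} to let each $M_x$ absorb the new $R_x$ on both inputs and the new $L_x$ on both outputs. By \eqref{eq:edges}, this accounts for exactly the gates on the edges. Where a level enters or leaves the grid, put the inverse of the absorbed factor into the end gate of that level. The end gates form $N_{\rm in}$ and $N_{\rm out}$. The blocks are \eqref{eq:blocks}, where $B_x^\pm$ are the original blocks of $M_x$ multiplied on the left and right by the fixed $L_x$ and $R_x$.
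\end{proof}

\subsection{Spreading the eigenvalues}

For $B\in U(D)$ and $0\le\ell\le d$, let $\nu_B(\ell)$ count the eigenangles of $B$ in $[0,2\pi\ell/d)$, with multiplicity. Call $B$ \emph{regular} if $|\nu_B(\ell)-\ell\mu|\le s$ for all $\ell$. The second lemma finds a gauge in which every block is regular.

We use the following facts from \cite{MM}. For a Haar-random $B\in U(D)$, the number of eigenangles in $[0,\theta)$ is distributed as a sum of independent Bernoulli variables. Its mean is $D\theta/2\pi$ and its variance is at most $\ln D+1$.

\begin{lemma}
\label{lem:random}
If the $W_t$ are independent and Haar-random, then with probability at least $1-1/e$ all $2pq$ blocks \eqref{eq:blocks} are regular.
\end{lemma}

\begin{proof}
Each block $B$ is Haar-distributed. The variance $\sigma^2$ of $\nu_B(\ell)$ is at most $2\ln d+1\le s/2$. By Bernstein's inequality,
\[
\Pr\big[\,|\nu_B(\ell)-\ell\mu|>s\,\big]\ \le\ 2\exp\Big(-\frac{s^2}{2\sigma^2+2s/3}\Big)\ \le\ 2e^{-s/2}\ \le\ \frac{2}{e\,d^3}.
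\]
Only $1\le\ell\le d-1$ can fail. Since $p+q\le d$, there are at most $2pq(d-1)\le d^3/2$ such events, and a union bound finishes the proof.
\end{proof}

\subsection{Rounding a spectrum by a change of low rank}

The third lemma replaces a regular block by a cyclic one. It is a unitary variant of known results on Hermitian perturbations of restricted rank \cite{Thompson}. We need only the classical converse of interlacing \cite[\S4.3]{HJ}: if $\lambda_1\le\lambda_1'\le\lambda_2\le\dots\le\lambda_k\le\lambda_k'$ are real, then for some vector $z$ the matrix $\operatorname{diag}(\lambda_1,\dots,\lambda_k)+zz^\dagger$ has eigenvalues $\lambda_1',\dots,\lambda_k'$.

\begin{lemma}
\label{lem:round}
For every regular $B\in U(D)$ there is a cyclic $Y$ with $\rank(B-Y)\le3r$.
\end{lemma}

\begin{proof}
We may assume $r<D$. Let $\alpha_1\le\dots\le\alpha_D$ be the eigenangles of $B$ in $[0,2\pi)$. The angles we want are $\beta_j=2\pi(\lceil j/\mu\rceil-1)/d$. We claim that
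\begin{equation}
\label{eq:interlace}
\alpha_j\le\beta_{j+r}\quad\text{and}\quad\beta_j\le\alpha_{j+r}\qquad(1\le j\le D-r).
\end{equation}
Indeed, $\beta_{j+r}=2\pi\ell/d$ with $\ell\mu\ge j+r-\mu=j+s$. Hence $\nu_B(\ell)\ge j$, which gives the first inequality. Likewise $\beta_j=2\pi\ell/d$ with $\ell\mu\le j-1$. Hence $\nu_B(\ell)<j+r$, which gives the second.

Choose $\gamma<0$ so that all the angles lie in $(\gamma,\gamma+2\pi)$. On this interval the function $c(\alpha)=-\cot[(\alpha-\gamma)/2]$ is increasing. For Hermitian $H$, let
\[
\kappa(H)=e^{i\gamma}(H-i)(H+i)^{-1}.
\]
This matrix is unitary, and $\kappa(c(\alpha))=e^{i\alpha}$. Moreover,
\[
\kappa(H)-\kappa(H')=2ie^{i\gamma}(H+i)^{-1}(H-H')(H'+i)^{-1},
\]
so $\kappa$ preserves the rank of a difference.

Fix an orthonormal eigenbasis of $B$, and split the indices $1,\dots,D-r$ into residue classes modulo $2r$. Within one class, \eqref{eq:interlace} gives
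\[
\alpha_j\le\beta_{j+r}\le\alpha_{j+2r}\le\beta_{j+3r}\le\cdots.
\]
Apply $c$, then the converse of interlacing, then $\kappa$. On the span of the eigenvectors in this class, a change of rank at most one replaces each eigenangle $\alpha_j$ by $\beta_{j+r}$. The classes together need rank at most $2r$ and supply $\beta_{r+1},\dots,\beta_D$. On the last $r$ eigenvectors, replace the eigenangles by $\beta_1,\dots,\beta_r$. This adds at most $r$ to the rank, and the result is cyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
By Lemmas \ref{lem:gauge} and \ref{lem:random}, write $\Gamma=N_{\rm out}\Pi N_{\rm in}$, where $\Pi$ is a product of $2pq$ controlled gates with regular blocks. Replace each block by the cyclic one from Lemma \ref{lem:round}, and call the new product $\Pi'$. Since $\rank[\wedge_v(B)-\wedge_v(Y)]=\rank(B-Y)$, replacing the gates one at a time shows that
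\[
\rank(\Pi-\Pi')\le2pq\cdot3r\le D.
\]
So $E=\Pi\,\Pi'^\dagger$ is supported on the $p+q$ levels of the grid and has $\rank(E-I)\le D$. By Corollary \ref{cor:factor}(iii), it is a product of at most $4(p+q)$ controlled gates. The required factorization is $\Gamma=N_{\rm out}\,E\,\Pi'\,N_{\rm in}$, and it is exact.
\end{proof}

\section{Unitary synthesis by reduction to block-triangular form}
\label{sec:unitary}

We now arrange that almost all the work of a $QR$ reduction is done inside grids.

\begin{lemma}
\label{lem:clear}
Let $a_1,\dots,a_p,b_1,\dots,b_q$ be distinct levels, and let $F$ be a $dD\times pD$ matrix. There is a grid $\Gamma$ on these levels such that $\Gamma F$ vanishes in the rows of levels $b_1,\dots,b_q$.
\end{lemma}

\begin{proof}
Split $F$ into $D\times D$ blocks $F_{c,i}$, indexed by a level $c$ and a block column $i$. Multiplying $F$ on the right by a unitary does not affect the claim. By an $RQ$ factorization of the square submatrix on levels $a_1,\dots,a_p$, we may therefore assume that $F_{a_i,i'}=0$ for $i'<i$.

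For $i=1,\dots,p$, and within this for $j=1,\dots,q$, apply a unitary $T_{ij}$ on $\{a_i,b_j\}$ that zeroes the current block $F_{b_j,i}$. One exists because the $2D\times D$ matrix formed by $F_{a_i,i}$ and $F_{b_j,i}$ has rank at most $D$. At that moment both block rows vanish in all block columns $i'<i$, so no earlier zero is lost.
\end{proof}

\medskip
\noindent\begin{minipage}{\linewidth}
\hrule\smallskip
Algorithm 1: {\bf Grid-Triangle}$(U,d,k)$
\smallskip\hrule\smallskip
\begin{tabular}{l}
Split the $d$ levels into groups $J_1,\dots,J_g$ of size at most $k$, with $g=\lceil d/k\rceil$.\\
{\bf for} $u=1,\dots,g-1$ {\bf do}\\
\quad {\bf for} $w=u+1,\dots,g$ {\bf do}\\
\quad\quad Find a grid $\Gamma$ on $J_u,J_w$ that zeroes rows $J_w$ in columns $J_u$ of $U$ (Lemma \ref{lem:clear}).\\
\quad\quad Factor $\Gamma$ by Proposition \ref{prop:grid}, and replace $U$ by $\Gamma U$.\\
\quad {\bf end for}\\
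{\bf end for}\\
Factor the $g$ diagonal blocks of $U$ by Corollary \ref{cor:factor}(i).
\end{tabular}
\smallskip\hrule
\end{minipage}
\medskip

When the pair $(u,w)$ is treated, rows $J_u$ and $J_w$ already vanish in the columns of all groups before $J_u$, and no other rows change. So all zeros persist. The loops end with a block-triangular unitary, which must be block-diagonal. The original $U$ is the product of the inverted grids and these diagonal blocks.

\subsection{Counting gates}

\begin{proposition}
\label{prop:count}
Let $D$ be $d$ or $d^2$, and suppose that $k=\lfloor\sqrt{D/(6r)}\rfloor$ is positive. Every $U\in U(dD)$ is a product of at most $d^2$ cyclic gates and at most $12d^2/k+kd$ other controlled gates.
\end{proposition}

\begin{proof}
Every grid in Algorithm 1 satisfies $6pqr\le6k^2r\le D$. The number of cyclic gates is $\sum_{u<w}2|J_u||J_w|\le d^2$. Since $k\le d$, we have $g-1\le d/k$ and $g\le2d/k$. So there are at most $d^2/k^2$ grids, each with at most $12k$ other gates. The diagonal blocks need $\sum_u|J_u|^2\le kd$ more.
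\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Take the first qudit as control, and apply Corollary \ref{cor:factor}(ii) and then Lemma \ref{lem:demux}. After merging adjacent gates on the target, we have $d^2$ unitaries on $n-1$ qudits separated by $d^2-1$ cores. Thus $C(1,d)=0$ and
\begin{equation}
\label{eq:recC}
C(n,d)\ \le\ d^2\,C(n-1,d)+2(d+1)(d^{n-1}-1).
\end{equation}
The right side of \eqref{eq:explicit} vanishes at $n=1$ and satisfies this recurrence with equality. This proves the upper bound in \eqref{eq:explicit}. In particular, $C(n,d)\le4d^{2n-2}$.

For \eqref{eq:sharp} we may now assume that $d$ exceeds any fixed constant. Use Proposition \ref{prop:count} with $D=d$. Then $r=\Theta(\log d)$ and $k=\Theta(\sqrt{d/\log d})$. A cyclic gate costs one \CINC\ and any other controlled gate costs at most two. Hence
\[
C(2,d)\ \le\ d^2+24d^2/k+2kd\ =\ d^2+O(d^{3/2}\sqrt{\log d}).
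\]
Dividing \eqref{eq:recC} by $d^{2n-2}$ and summing gives
\[
\frac{C(n,d)}{d^{2n-2}}\ \le\ \frac{C(2,d)}{d^2}+2(d+1)\sum_{j\ge3}d^{1-j}\ \le\ \frac{C(2,d)}{d^2}+\frac6d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:two}]
The same recursion gives $G(2,d)=1$ and
\[
G(n,d)\ \le\ d^2\,G(n-1,d)+(d^2-1)+3(d+1)(d^{n-2}-1).
\]
Hence $G(3,d)\le5d^2$. For $n\ge4$ the last two terms total at most $5d^{n-1}$, so
\begin{equation}
\label{eq:recG}
\frac{G(n,d)}{d^{2n-4}}\ \le\ \frac{G(3,d)}{d^2}+\frac{5}{d-1}\ \le\ 10.
\end{equation}
For large $d$, use Proposition \ref{prop:count} with $D=d^2$. Then $r=\Theta(d)$ and $k=\Theta(\sqrt d)$, so there are $O(d^{3/2})$ gates besides the cyclic ones. Apart from two-qudit gates on the target, a cyclic gate needs one \CINC, and any other controlled gate needs a core of four two-qudit gates. Adjacent gates on the target merge. Thus $G(3,d)\le2d^2+O(d^{3/2})$, and \eqref{eq:recG} completes the proof.
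\end{proof}

\subsection{Lower bounds}

The argument is the usual parameter count \cite{SMB,BOB}. The denominator $2d(d-1)$ found in \cite{Jiang,AB} can be lowered for \CINC, because this gate singles out only one control state.

\begin{proposition}
\label{prop:lower}
Allow any number of ancilla qudits, prepared in $\ket{0}$ and discarded at the end. If $t$ \CINC\ gates suffice for every $n$-qudit unitary, then
\[
t\,(d^2+d-2)\ \ge\ d^{2n}-1-n(d^2-1).
\]
If they suffice to prepare every pure $n$-qudit state, the same holds with $2d^n-2$ in place of $d^{2n}-1$.
\end{proposition}

\begin{proof}
Move all one-qudit gates to the end of the circuit. By \eqref{eq:rules}, each \CINC\ becomes a cyclic gate $\wedge_v(Y)$. The projector $\ket{v}\bra{v}$ lies in a manifold of dimension $2d-2$, and $Y$ lies in one of dimension $d^2-d$. The final gates on the ancillas, and all global phases, have no effect on the channel induced on the data.

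So for each of the countably many layouts, this channel is a smooth function on a manifold of dimension at most $t(d^2+d-2)+n(d^2-1)$. The union of the images has at most this Hausdorff dimension. The unitary channels form a manifold of dimension $d^{2n}-1$, which gives the first claim. For the second, apply the same argument to the output density matrix. The pure states form a manifold of dimension $2d^n-2$.
\end{proof}

For $n\ge2$ we have $nd^2\le2d^{2n-2}$. The bound for unitaries is therefore at least
\[
(1-2/d^2)(1-1/d)\,d^{2n-2}\ \ge\ (1-2/d)\,d^{2n-2}.
\]
This completes Theorem \ref{thm:main}.

For Theorem \ref{thm:two}, note that almost no unitary has a one-qudit tensor factor. In a circuit for any other unitary, every wire meets a two-qudit gate, and the one-qudit gates can be absorbed. Then $t$ gates have $td^4$ parameters, which forces $t\ge d^{2n-4}$. The same count gives $t\ge d^{n-4}$ for states.

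\subsection{Comparison with earlier algorithms}

Table \ref{tab:counts} evaluates the two sides of \eqref{eq:explicit} next to the counts of \cite{BBO}. For qutrits our upper bound is $(3^n-1)(3^{n-1}-1)\sim\frac13\,9^n$. The circuits of \cite{JLW} use about $\frac{41}{96}\,9^n$ gates, drawn from \CINC\ and the controlled flips. For qubits we do not improve on known circuits such as those of \cite{KA}.

\begin{table}[ht]
\centering\small
\begin{tabular}{cl||r|r|r|r}
\hline
$n$ & & $d=3$ & $d=4$ & $d=5$ & $d=10$\\
\hline\hline
2 & Ref.\ \cite{BBO} & 156 & 440 & 990 & 12\,980\\
  & upper bound & 16 & 30 & 48 & 198\\
  & lower bound & 7 & 13 & 21 & 91\\
\hline
3 & Ref.\ \cite{BBO} & 3\,969 & 21\,248 & 78\,125 & 4\,550\,000\\
  & upper bound & 208 & 630 & 1\,488 & 21\,978\\
  & lower bound & 71 & 225 & 556 & 9\,257\\
\hline
4 & Ref.\ \cite{BBO} & 45\,198 & 396\,288 & 2\,175\,000 & 470\,100\,000\\
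  & upper bound & 2\,080 & 10\,710 & 38\,688 & 2\,219\,778\\
  & lower bound & 653 & 3\,638 & 13\,948 & 925\,923\\
\hline
\end{tabular}
\caption{\label{tab:counts}\CINC\ counts for unitary synthesis without ancillas. The entries for \cite{BBO} add the \CINC\ and $\CINC^{-1}$ counts in Table 2 of that paper. The other entries are the bounds in \eqref{eq:explicit}.}
\end{table}

{\bf Grid-Triangle} is constructive. It uses standard matrix factorizations and a random gauge, which can be checked and redrawn if it fails. We have not optimized its constants, and the bound of Proposition \ref{prop:count} beats \eqref{eq:explicit} only for $d$ beyond $10^5$. Its role is to settle the leading term. For the dimensions of current hardware, the simpler circuit is the relevant one.

\section{Two applications of unitary synthesis}
\label{sec:applics}

\subsection{State synthesis}

Let $C_\psi(n,d)$ be the least number of \CINC\ gates that suffices to prepare every $n$-qudit state from $\ket{0\ldots0}$ without ancillas. Define $G_\psi(n,d)$ in the same way for two-qudit gates. We use the Schmidt decomposition, following the qubit construction of Plesch and Brukner \cite{PB}.

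\begin{theorem}
\label{thm:states}
For $n\ge4$,
\[
C_\psi(n,d)=\Big[2+O\Big(\sqrt{\tfrac{\log d}{d}}\Big)\Big]\,d^{n-2},\qquad G_\psi(n,d)=\Theta(d^{n-4}).
\]
Also $C_\psi(2,d)=d-1$ and $C_\psi(3,d)\le5(d-1)$.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$ and write $\ket{\psi}=\sum_x\lambda_x\,F\ket{x}\otimes U\ket{x}$. Here $x\in\mathbb{Z}_d^m$, $U$ is unitary, and $F$ is an isometry from $m$ to $n-m$ qudits. Prepare $\sum_x\lambda_x\ket{x}$, copy each digit to a fresh qudit, and apply $F$ and $U$. Copying a digit takes the $d-1$ cyclic gates $\wedge_j(Y_j)$, $j\ge1$, where $Y_j$ is \INC\ conjugated by the permutation that exchanges $1$ and $j$. Indeed, $Y_j\ket{0}=\ket{j}$.

If $n$ is even, $F$ is unitary. If $n$ is odd, Lemma \ref{lem:gather} gives a product $P$ of $2(d-1)$ controlled gates with $PF=\ket{0}\otimes V$ for some $V\in U(d^m)$. By Lemma \ref{lem:demux}, $F$ then needs $2d-1$ unitaries on $m$ qudits and $2(d-1)$ cores. Hence $C_\psi(1,d)=0$ and
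\begin{align*}
C_\psi(2m,d)&\le C_\psi(m,d)+m(d-1)+2\,C(m,d),\\
C_\psi(2m+1,d)&\le C_\psi(m,d)+m(d-1)+2d\,C(m,d)+4(d^m-1).
\end{align*}
The case $m=1$ gives the upper bounds for $n=2,3$. Since $C(m,d)\le4d^{2m-2}$, induction gives $C_\psi(n,d)\le18d^{n-1}$ for all $n$. For $m\ge2$, it follows that all terms except the one with $C(m,d)$ are $O(d^{n-3})$. Equation \eqref{eq:sharp} now gives the upper bound on $C_\psi$. Proposition \ref{prop:lower} gives $C_\psi(n,d)\ge[2-O(1/d)]\,d^{n-2}$.

Next count two-qudit gates in the same circuit, for $m\ge2$, preparing $\sum_x\lambda_x\ket{x}$ with a general unitary. There are $O(d^{n-2m})$ unitaries on $m$ qudits, each costing $O(d^{2m-4})$. The copies cost $m\le2d^{2m-4}$. For odd $n$ the cores cost $O(d^{m-1})$ in all, and $m-1\le n-4$. The total is $O(d^{n-4})$, matching the lower bound above.

Finally, on two qudits a controlled gate adds a product vector to the state. It raises the Schmidt rank by at most one, so $C_\psi(2,d)\ge d-1$.
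\end{proof}

\subsection{Circuits built from the \SUM\ gate}

Another common entangler is $\SUM=\sum_j\ket{j}\bra{j}\otimes\INC^j$. Jiang \cite{Jiang} builds a controlled one-qudit gate from $d$ \SUM\ gates when $d$ is prime. A constant number suffices in every dimension.

\begin{proposition}
For every $d\ge2$ and $B\in U(d)$, the gate $\wedge_v(B)$ costs at most eight \SUM\ gates. Consequently, for $n\ge2$, the worst-case \SUM\ count of an $n$-qudit unitary is $\Theta(d^{2n-2})$.
\end{proposition}

\begin{proof}
Conjugating the target by $\ket{j}\mapsto\ket{-j}$ turns \SUM\ into $\SUM^\dagger$. Let $\tau$ exchange the control states $\ket{0}$ and $\ket{1}$, and let $h:\mathbb{Z}_d\to\mathbb{R}$ be balanced. Put
\begin{align*}
A&=\SUM\,(\tau\otimes I)\,\SUM^\dagger\,(\tau\otimes I)=\wedge_0(\INC^\dagger)\wedge_1(\INC),\\
P&=\SUM^\dagger\,(I\otimes\Delta_h)\,\SUM\,(I\otimes\Delta_h^\dagger).
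\end{align*}
The gate $P$ preserves every level. It acts as the identity on level $0$ and as $\Delta_{\partial h}$ on level $1$. Hence $A^\dagger PAP^\dagger=\wedge_1(\Delta_{\partial\partial h})$, with eight \SUM\ gates. Every balanced function has the form $\partial\partial h$, so \eqref{eq:rules} and a phase on the control give every $\wedge_v(B)$.

Theorem \ref{thm:main} now bounds the \SUM\ count by $32d^{2n-2}$. Conversely, the conjugates of \SUM\ by one-qudit gates have at most $2(d^2-1)$ parameters. The proof of Proposition \ref{prop:lower} then gives the lower bound $\frac14d^{2n-2}$; see also \cite{Jiang}.
\end{proof}

\section{Conclusions}

We have treated the qudit dimension as a variable in exact synthesis. The results are these.
\begin{itemize}
\item As $d\to\infty$, arbitrary unitaries cost $[1+o(1)]\,d^{2n-2}$ \CINC\ gates, uniformly in $n\ge2$. Arbitrary states cost $[2+o(1)]\,d^{n-2}$, uniformly in $n\ge4$. Both constants are optimal, and ancillas do not lower them.
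\item For all $n$ and $d$, a circuit with $2(d^n-1)(d^{n-1}-1)/(d-1)$ \CINC\ gates suffices.
\item Unitaries cost $\Theta(d^{2n-2})$ \SUM\ gates or $\Theta(d^{2n-4})$ arbitrary two-qudit gates, with absolute constants.
\end{itemize}

Several gaps are left. For a fixed $d$, our bounds differ by a constant factor. For two qudits the lower bound is $d^2-O(d)$ and the upper bound is $d^2+O(d^{3/2}\sqrt{\log d})$, so the second-order term is undetermined. We also do not know the leading constants, as $d\to\infty$, for three-qudit states, for the \SUM\ gate, or for arbitrary two-qudit gates. In the last case Theorem \ref{thm:two} leaves a factor of two.

\begin{thebibliography}{99}
\small

\bibitem{BBO} G.~K. Brennen, S.~S. Bullock and D.~P. O'Leary, Efficient circuits for exact-universal computation with qudits, Quantum Inf. Comput. {\bf 6}, 436 (2006); arXiv:quant-ph/0509161.

\bibitem{BOB} S.~S. Bullock, D.~P. O'Leary and G.~K. Brennen, Asymptotically optimal quantum circuits for $d$-level systems, Phys. Rev. Lett. {\bf 94}, 230502 (2005).

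\bibitem{DW} Y.-M. Di and H.-R. Wei, Optimal synthesis of multivalued quantum circuit, arXiv:1506.04394.

\bibitem{SBM} V.~V. Shende, S.~S. Bullock and I.~L. Markov, Synthesis of quantum-logic circuits, IEEE Trans. Comput.-Aided Des. {\bf 25}, 1000 (2006).

\bibitem{JLW} G.-L. Jiang, W.-Q. Liu and H.-R. Wei, Optimal synthesis of general multi-qutrit quantum computation, arXiv:2310.11996.

\bibitem{Yang} S.~Yang, L.~Xu, G.~Tian and X.~Sun, Quantum circuit synthesis with qudit phase gadget method, arXiv:2504.12710.

\bibitem{JW} G.-L. Jiang and H.-R. Wei, Quantum circuit optimization for arbitrary high-dimensional bipartite quantum computation, arXiv:2604.11534.

\bibitem{Jiang} G.-L. Jiang, Efficient high-dimensional quantum circuit synthesis: from multi-controlled gates to isometries and quantum channels, arXiv:2607.08200.

\bibitem{Mottonen} M.~M\"ott\"onen, J.~J. Vartiainen, V.~Bergholm and M.~M. Salomaa, Quantum circuits for general multiqubit gates, Phys. Rev. Lett. {\bf 93}, 130502 (2004).

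\bibitem{DG} I.~Dhand and S.~K. Goyal, Realization of arbitrary discrete unitary transformations using spatial and internal modes of light, arXiv:1508.06259.

\bibitem{CY} L.~Chen and L.~Yu, Decomposition of bipartite and multipartite unitary gates into the product of controlled unitary gates, arXiv:1501.02708.

\bibitem{DVDB} A.~De Vos and S.~De Baerdemacker, Block-ZXZ synthesis of an arbitrary quantum circuit, Phys. Rev. A {\bf 94}, 052317 (2016).

\bibitem{KA} A.~M. Krol and Z.~Al-Ars, Beyond quantum Shannon decomposition: circuit construction for $n$-qubit gates based on block-ZXZ decomposition, Phys. Rev. Applied {\bf 22}, 034019 (2024).

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press (2013).

\bibitem{BW} B.~A. Bell and I.~A. Walmsley, Further compactifying linear optical unitaries, arXiv:2104.07561.

\bibitem{MM} E.~S. Meckes and M.~W. Meckes, Spectral measures of powers of random matrices, Electron. Commun. Probab. {\bf 18}, no.~78 (2013); arXiv:1210.2681.

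\bibitem{Thompson} R.~C. Thompson, The behavior of eigenvalues and singular values under perturbations of restricted rank, Linear Algebra Appl. {\bf 13}, 69 (1976).

\bibitem{SMB} V.~V. Shende, I.~L. Markov and S.~S. Bullock, Minimal universal two-qubit controlled-NOT-based circuits, Phys. Rev. A {\bf 69}, 062321 (2004).

\bibitem{AB} S.~Ashhab and B.~Basyildiz, Computational and physical complexity of synthesizing random multi-qudit quantum states and unitary operators, arXiv:2605.07374.

\bibitem{PB} M.~Plesch and \v{C}.~Brukner, Quantum-state preparation with universal gate decompositions, Phys. Rev. A {\bf 83}, 032302 (2011).

\end{thebibliography}

\end{document}
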